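# On the accuracy of parsimony for randomly rearranged genomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the median, small phylogeny, and large phylogeny problems for genomes with $n$ genes that have evolved along a fixed tree by a linear number of random reversals or double cut and join (DCJ) operations. For every tree and all branch lengths, we determine the optimal parsimony score up to $o(n)$.

This locates the point at which the median stops being the ancestor. Suppose that three genomes are each $tn$ operations away from their ancestor. If $t<t^*=0.4821\ldots$, every median is within distance $o(n)$ of the ancestor. If $t>t^*$, no method can recover the ancestor to this accuracy. The threshold for the median was known to lie between $1/4$ and $0.61$ and was conjectured to be $1/4$. For four or more genomes, we show that it is $1/2$.

We also prove that, for a binary tree with any branch lengths, the most parsimonious tree is the true one with high probability. Finally, we give a linear-time approximation scheme for the median of such genomes. It works for every number of genomes and every $t$, except for three genomes with $t$ in an interval of width less than $0.002$, where its ratio is below $1.0003$.

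## 1 Introduction

Reversals and related mutations gradually shuffle the genes of a genome, so the gene orders of living species carry information about their ancestors. The usual way to extract it is *parsimony*: we choose ancestral genomes that minimize the number of rearrangements along the branches of a phylogenetic tree. This is the *small phylogeny* problem. With a single ancestor it is the *median* problem, and if the tree must be found as well, it is the *large phylogeny* problem.

Already the median of three genomes is NP-hard under the reversal distance [5] and the DCJ distance [17]. The simpler breakpoint distance allows polynomial-time medians if circular chromosomes are permitted [17], but Kováč [13] showed that it too becomes hard with four species. He closed by asking how well small phylogeny can be approximated, what can be guaranteed for the common heuristic, and whether the computed ancestors are biologically meaningful.

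Worst-case analysis cannot tell whether an optimal solution resembles the true ancestors. For that we need a model of evolution. In this paper we take the standard one, in which rearrangements occur uniformly at random. We determine what the optimum is and use this to decide when it is correct and when we can find it quickly.

### 1.1 Previous results and our contribution

For two genomes the situation is well understood. Explaining simulations of Bourque and Pevzner [4], Berestycki and Durrett [1] found the distance after $tn$ random operations. It equals $tn-o(n)$ exactly when $t\le1/2$. See [16] for a DCJ process.

For three or more genomes, the best results we know of are due to Jamshidpey and Sankoff [12]. As summarized in [6], a median approximates the ancestor when each branch has length $t<1/4$, it fails to do so when $t>0.61$, and it was conjectured to fail immediately after $1/4$. At $t=1/4$, the distance between two leaves stops being the sum of the two branch lengths. From there on, the triangle inequality no longer gives a tight lower bound on the score.

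We prove a lower bound that is tight for **every tree and all branch lengths**. The optimal score is the score of the true history minus the nullity of a sparse matrix, up to $o(n)$, and this nullity has an explicit limit (Theorem 1). When the limit is positive, no method can recover the ancestors. When it is zero, and a strictness condition holds, every nearly optimal solution is close to the true ancestors (Theorem 2). For the median this gives the exact threshold and refutes the conjecture above (Theorem 3).

The same bound shows that rearrangement parsimony selects the true tree however long the branches are (Theorem 4). For sequence data, parsimony is well known to fail in this respect [8]. Trees can also be estimated from corrected pairwise distances [18]; our theorem concerns the parsimony criterion itself.

Finally, we give a linear-time algorithm with an explicit guarantee on every tree (Theorem 5). Kováč's median algorithm starts by keeping the adjacencies shared by two or three genomes. Ours replaces parallel edges by short disjoint paths, and so it also finds adjacencies that survive in no leaf. For three genomes and $t=0.48$, these make up about 23% of the ancestor, and the breakpoint score gives them no weight.

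**Table 1.** Results for a fixed tree as $n\to\infty$.

| Question | Previously | This paper |
|---|---|---|
| Is the median of 3 close to the ancestor? | yes for $t<1/4$, no for $t>0.61$ [12, 6] | threshold $0.4821\ldots$ |
| The same for $k\ge4$ genomes | threshold unknown | threshold $1/2$ |
| Limit of the optimal score | medians with $t<1/4$ [12] | all trees and lengths |
| Is the most parsimonious tree correct? | no proof known to us | all binary trees and lengths |

We use several known ideas. The coupling with a random graph is from [1]. Our computation of the nullity adapts the method of Bordenave, Lelarge, and Salez [2, 3] to several vertex types. Partial solutions that close many cycles underlie the exact median solvers [5, 19]. Our fixed-point equations, and the two thresholds they produce, parallel those for iterative and optimal decoding of erasure codes [14, 15].

### 1.2 Road map

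Section 2 defines the model. Section 3 determines the small phylogeny score and treats recovery of the ancestors. Sections 4 and 5 apply this to the median and to large phylogeny, and Section 6 gives the algorithm. Up to that point solutions are scored by the DCJ distance. Section 7 transfers the results to the reversal distance, and Section 8 lists open questions.

## 2 Preliminaries

### 2.1 Genomes and distances

Each of the $n$ genes has two *extremities*, joined by an edge of the *base matching* $B$. A *genome* $\pi$ is a perfect matching of the $2n$ extremities. Its edges are called *adjacencies*, and $\pi(x)$ denotes the partner of $x$. Unions of matchings keep parallel edges. The cycles of $\pi\cup B$ are the circular chromosomes of $\pi$.

The union $\pi\cup\rho$ of two genomes consists of alternating cycles. Let $c(\pi,\rho)$ be their number. The *length* of such a cycle is its number of $\pi$-edges.

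A *DCJ* replaces two adjacencies by two different ones on the same four extremities. The DCJ distance is $d(\pi,\rho)=n-c(\pi,\rho)$ [20].

If $\pi$ has a single chromosome, exactly one of the two DCJs on any pair of adjacencies preserves this property. That operation is a *reversal*, so the reversal distance satisfies $d_{\rm rev}\ge d$. A linear chromosome is covered by closing it up with one extra gene.

### 2.2 Rearrangement problems

Fix a tree $T$ with $k\ge3$ leaves and $m$ internal nodes, all of degree at least 3. Its set $E$ of *branches* has size $k+m-1$.

Given genomes at the leaves, an *assignment* $\beta$ gives a genome $\beta_v$ to each node and agrees with the given genomes at the leaves. Its score is
$$D(\beta)=\sum_{uv\in E}d(\beta_u,\beta_v),$$
and $\mathrm{OPT}$ is the minimum score. If $T$ is a star, the centre of an optimal assignment is a *median*. For two assignments we write $\operatorname{dist}(\alpha,\beta)=\sum_v d(\alpha_v,\beta_v)$.

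### 2.3 Random evolution

Each branch $e$ has a fixed length $t_e>0$. Along it, the genome undergoes a Poisson number of operations with mean $t_en$. In the *DCJ walk*, each is a uniformly random DCJ. In the *reversal walk*, genomes have one chromosome and each operation is a uniformly random reversal. **Theorems 1–5 hold for both walks.**

Both walks are symmetric, so if the starting genome is uniformly random, the position of the root is irrelevant. We root $T$ at a leaf and fix the genome there. The resulting random assignment $\alpha$ is the *true history*, of which only the leaves are observed.

Throughout, $n\to\infty$, and "whp" means with probability tending to 1. For random quantities, $o(n)$ is meant in probability. Implied constants may depend on $T$, its branch lengths, and other fixed parameters.

We often count objects by encoding them. Recording a bounded amount of information per extremity costs a factor $e^{O(n)}$. *Writing down* $j\le 2n$ adjacencies costs a factor $e^{O(n)}n^j$: mark their ends, and then repeatedly name the partner of the first unmatched end.

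**Proposition 1.**

(a) At most $e^{O(n)}n^j$ genomes are at DCJ distance $j$ from a given genome.

(b) Any event is at most $e^{O(n)}$ times as likely under the reversal walk as under the DCJ walk with doubled branch lengths.

(c) Under both walks, if $v$ is a child of $u$, then $\Pr[\alpha_v=\pi\mid\alpha_u]\le e^{O(n)}n^{-d(\alpha_u,\pi)}$.

*Proof.* (a) Omit one adjacency of the new genome from each cycle and write down the other $j$. The omitted ones are recovered by closing the resulting paths.

(b) On a branch of length $t$, a given sequence of $s$ reversals has probability $e^{-tn}\frac{(tn)^s}{s!}\big(\frac2{n(n-1)}\big)^s$. This is $e^{tn}$ times its probability under the DCJ walk of length $2t$.

(c) By (b), it suffices to consider the DCJ walk. Suppose that $\alpha_u\cup\pi$ has $c_\ell$ cycles of length $\ell$ and $c$ cycles in total. By symmetry, all genomes with these cycle counts are equally likely. Their number is
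$$\frac{2^nn!}{\prod_\ell(2\ell)^{c_\ell}c_\ell!}\ \ge\ \frac{n!}{c!}\ \ge\ e^{-n}n^{n-c}.\qquad\square$$

**Proposition 2.** Let $J$ be a multigraph of bounded degree on $O(n)$ vertices. Let $M$ be a uniformly random perfect matching of $2n$ given vertices, or between two given sets of $n$ vertices. Fix $r$ and $\varepsilon>0$. The probability that $J\cup M$ contains $\varepsilon n$ vertex-disjoint cycles, each having at most $r$ edges and using $M$, is at most $e^{O(n)}n^{-\varepsilon n}$.

*Proof.* Omit one $M$-edge from each of these cycles. At one of its ends, record the route around the cycle to the other end. Write down the remaining edges of $M$. This leaves $e^{O(n)}n^{(1-\varepsilon)n}$ possibilities for $M$, out of at least $n!$. $\square$

## 3 The small phylogeny problem

For each branch $e$, let
$$g_{e,\ell}=\frac{\ell^{\ell-2}(2t_e)^{\ell-1}\exp(-2t_e\ell)}{\ell!},\qquad G_e(s)=\sum_{\ell\ge1}g_{e,\ell}\,s^\ell .$$
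We recall some classical facts about random graphs [7, 1].

- A random graph on $n$ vertices with mean degree $2t_e$ has $g_{e,\ell}n+o(n)$ tree components of size $\ell$, and $o(n)$ components that are not trees.
- Its tree components cover $G_e'(1)n+o(n)$ vertices, and $G_e'(1)=1$ exactly when $t_e\le1/2$.
- For $s\in[0,1]$, the number $S=sG_e'(s)$ is the smallest root of the first equation below, and it satisfies the second:

$$S=s\exp(2t_e(S-1)),\qquad G_e(s)=S-t_eS^2. \tag{1}$$

In particular, $G_e''(1)=2t_e/(1-2t_e)$ when $t_e<1/2$.

For every internal node $v$ and branch $e=uv$ at $v$, consider the following equations in unknowns from $[0,1]$:
$$q_{v,e}=p_{u,e}\,G_e'(p_{u,e}\,p_{v,e}),\qquad p_{v,e}=1-\prod_{f\ni v,\ f\ne e}(1-q_{v,f}). \tag{2}$$
Here $p_{u,e}=1$ if $u$ is a leaf. Informally, $q_{v,e}$ is the probability that an adjacency of $\alpha_v$ can be deduced through $e$, and $p_{v,e}$ is the probability that it can be deduced without $e$.

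The equations say that $q$ is a fixed point of a continuous monotone map. So the solutions form a compact set, and iteration from zero converges to the least solution $q^\circ$.

Take independent events with probabilities $q_{v,e}$, one for each branch at $v$. Let $P_i(v)$ be the probability that at least $i$ of them occur. Define
$$F(q)=k-1-\sum_{e=uv}G_e(p_{u,e}\,p_{v,e})+\sum_{v\text{ internal}}P_2(v),$$
$$\mu=\min\{F(q): q\text{ solves }(2)\},\qquad \tau=\sum_e\big(1-G_e(1)\big).$$
If all $t_e\le1/2$, then $q\equiv1$ is a solution, and $F(1)=\tau=\sum_et_e$.

**Theorem 1.** For every tree and all branch lengths,
$$D(\alpha)=\tau n+o(n)\qquad\text{and}\qquad \mathrm{OPT}=\mu n+o(n).$$
Moreover, the likelihood of the observed leaves is $n^{-\mu n+o(n)}$.

**Theorem 2.**

(a) Every assignment $\hat\beta$ computed from the leaves, by any method, satisfies $\operatorname{dist}(\alpha,\hat\beta)\ge(\tau-\mu)n-o(n)$.

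(b) Suppose that all $t_e<1/2$, and that $F(q)>\tau$ for every solution $q\not\equiv1$ of (2). Then for every $\varepsilon>0$ there is $\delta>0$ such that whp every assignment with $D(\beta)\le\mathrm{OPT}+\delta n$ has $\operatorname{dist}(\alpha,\beta)\le\varepsilon n$.

### 3.1 Overview of the proof

A *face* on a branch $uv$ is a cycle of $\alpha_u\cup\alpha_v$. An *ancestral adjacency* is an adjacency of $\alpha_v$ for an internal node $v$; copies at different nodes count as different objects.

Let $H$ be the bipartite incidence graph of faces and ancestral adjacencies. Let $A$ be the corresponding real 0–1 matrix, with one row per face. Put
$$\operatorname{def}H=\max_U\big(|U|-|N(U)|\big),$$
where $U$ ranges over sets of ancestral adjacencies and $N(U)$ is the set of faces meeting $U$. The columns in $U$ have rank at most $|N(U)|$, so $\operatorname{def}H\le\operatorname{null}A$.

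We will show that parsimony improves on the true history by at least $\operatorname{def}H$, and by at most about $\operatorname{null}A$. These two numbers have the same limit.

The first bound is a construction. A *partial assignment* has the given genomes at the leaves and arbitrary matchings at the internal nodes. Its *surplus* is the number of closed cycles on all branches minus the number of adjacencies at internal nodes.

**Proposition 3.** A partial assignment with surplus $s$ can be extended in linear time to an assignment of score at most $(k-1)n-s$. Consequently, $\mathrm{OPT}\le D(\alpha)-\operatorname{def}H$.

*Proof.* A full assignment with surplus $s$ has score $(|E|-m)n-s=(k-1)n-s$.

Process the internal nodes from the bottom up. At $v$, take a child $w$, whose genome is already complete. Close each path of $\beta_v\cup\beta_w$ by adding one adjacency to $\beta_v$. Every added adjacency closes a cycle, so the surplus does not decrease.

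For the last claim, delete a set $U$ from $\alpha$. This raises the surplus by $|U|-|N(U)|$. Then extend. $\square$

For the other bound, let $\beta$ be any assignment. For $e=uv$, let $\kappa_e$ be the number of components of $\alpha_u\cup\alpha_v\cup\beta_u\cup\beta_v$. Define
$$R(\beta)=\sum_{e=uv}\big(c(\alpha_u,\alpha_v)-\kappa_e\big),\qquad L(\beta)=D(\alpha)+R(\beta)-\operatorname{dist}(\alpha,\beta).$$
Thus $R(\beta)$ counts the mergers of faces caused by adding the edges of $\beta$.

**Proposition 4.** Every assignment satisfies $L(\beta)\ge D(\alpha)-\operatorname{null}A$.

*Proof.* Let $W$ be the space of real vectors, indexed by ancestral adjacencies, that sum to zero on each cycle of $\alpha_v\cup\beta_v$ for each internal $v$. Then $\dim W=\operatorname{dist}(\alpha,\beta)$.

Group the faces on $e=uv$ according to the $\kappa_e$ components. Each component is a union of cycles of $\alpha_u\cup\beta_u$, and also a union of cycles of $\alpha_v\cup\beta_v$. So for $w\in W$, the vector $Aw$ sums to zero on every group. Hence
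$$R(\beta)\ge\dim AW\ge\dim W-\operatorname{null}A.\qquad\square$$

The remaining work is in two lemmas.

**Likelihood lemma.** Whp, $\sum_\beta n^{L(\beta)-D(\beta)}\le e^{O(n)}$, where the sum is over all assignments. In particular, whp $D(\beta)\ge L(\beta)-O(n/\log n)$ for all $\beta$ simultaneously.

**Rank lemma.** Both $\operatorname{def}H$ and $\operatorname{null}A$ equal $(\tau-\mu)n+o(n)$.

*Proof of Theorem 1.* Section 3.3 shows that branch $e$ has $G_e(1)n+o(n)$ faces, which gives $D(\alpha)$. By Propositions 3 and 4 and the Likelihood lemma, whp
$$D(\alpha)-\operatorname{null}A-O(n/\log n)\le\mathrm{OPT}\le D(\alpha)-\operatorname{def}H .$$
The Rank lemma now gives $\mathrm{OPT}$.

By Proposition 1(c), Proposition 4, and the Likelihood lemma, the likelihood of the leaves is whp at most
$$e^{O(n)}\sum_\beta n^{-D(\beta)}\le e^{O(n)}\,n^{-D(\alpha)+\operatorname{null}A}=n^{-\mu n+o(n)}.$$

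Conversely, by Proposition 1(a), at most $e^{O(n)}n^{(\mu+\varepsilon)n}$ choices of leaves have $\mathrm{OPT}\le(\mu+\varepsilon)n$. Those among them with likelihood below $n^{-(\mu+2\varepsilon)n}$ therefore have total probability $o(1)$. $\square$

### 3.2 Proof of the Likelihood lemma

We count the true history and its competitor together, one branch at a time.

**Proposition 5.** Fix genomes $\rho,\rho'$ and integers $c_1,c_2,c_3,\kappa$. Consider the pairs of genomes $(\pi,\pi')$ such that
$$c(\rho,\pi)=c_1,\qquad c(\pi,\pi')=c_2,\qquad c(\pi',\rho')=c_3,$$
and $\rho\cup\pi\cup\pi'\cup\rho'$ has $\kappa$ components. There are at most $e^{O(n)}n^{2n-c_1-c_2-c_3+\kappa}$ such pairs.

*Proof.* Say that the cycles of $\rho\cup\pi$, $\pi\cup\pi'$, and $\pi'\cup\rho'$ have types 1, 2, and 3. Every adjacency of $\pi$ or of $\pi'$ lies on exactly two of these cycles. Form a multigraph with the cycles as vertices and these $2n$ adjacencies as edges. The three cycles through any extremity are connected in it, so it has exactly $\kappa$ components.

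Choose a rooted spanning forest. It has $c_1+c_2+c_3-\kappa$ edges. Let each cycle other than a root *own* the edge to its parent.

Write down all adjacencies outside the forest. At both extremities of each forest adjacency, put a mark stating its genome and the type of its owner. The number of such records is within the claimed bound, so it remains to decode them.

Suppose that two extremities carry the same mark and are joined by a path of known adjacencies from the two genomes of the marked type. Then they lie on one cycle, which owns the marked adjacency at each of them. A cycle owns at most one adjacency, so that adjacency joins the two extremities, and we have recovered it.

This rule applies as long as anything is missing. Indeed, take a missing adjacency whose owner is deepest in the forest. All other adjacencies of that owner are known, and they form the required path. $\square$

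For a branch $e=uv$ with child $v$, put
$$c_1=c(\alpha_u,\alpha_v),\qquad c_2=c(\alpha_v,\beta_v),\qquad c_3=c(\beta_v,\beta_u).$$
Every node but the root is the child in exactly one branch, and $\alpha$ and $\beta$ agree at the root. Therefore
$$L(\beta)=\sum_e(c_2-\kappa_e),\qquad D(\beta)=\sum_e(n-c_3).$$
By Proposition 1(c),
$$\mathbb E\sum_\beta n^{L(\beta)-D(\beta)}\le e^{O(n)}\sum_{\alpha,\beta}\ \prod_e n^{c_1+c_2+c_3-\kappa_e-2n}.$$

Drop the condition that $\alpha$ and $\beta$ agree at the leaves other than the root; this only increases the sum. Now sum over the pairs $(\alpha_v,\beta_v)$ from the bottom up. There are at most $n^4$ values of $(c_1,c_2,c_3,\kappa_e)$, so by Proposition 5 each summation contributes a factor $e^{O(n)}$. The expectation is thus $e^{O(n)}$, and Markov's inequality proves the lemma. $\square$

### 3.3 The local structure of the faces

On a branch $e=uv$, label the adjacencies of $\alpha_u$ by $1,\dots,n$. Each operation passes its two labels on to the two new adjacencies. Join two labels whenever an operation uses them. Under both walks, this produces a random multigraph of mean degree $2t_e$, independently for different branches.

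An operation on two different cycles merges them. So a tree component of size $\ell$ yields one face of length $\ell$, which we call a *tree face*.

There are only $o(n)$ other faces, by the following argument from [1]. At most $\sqrt n$ faces are longer than $\sqrt n$. A shorter face that is not a whole component contains a cycle of length at most $\sqrt n$ that was split off by some operation, and different faces contain different such cycles. An operation splits off such a cycle with probability $O(1/\sqrt n)$. Finally, only $o(n)$ components are not trees. In particular, $e$ has $G_e(1)n+o(n)$ faces.

Let $H_0$ be $H$ restricted to the tree faces. Passing to $H_0$ changes the deficiency and the nullity by $o(n)$.

Condition on the lengths of the tree faces. At each node, the faces of each child branch occupy uniformly random disjoint sets of adjacencies, independently for different branches. So $H_0$ is a configuration model. Exploring bounded neighbourhoods of one or two random adjacencies amounts to sampling without replacement, and collisions have probability $o(1)$. Hence $H_0$ converges locally in probability (see [11]) to the following branching tree $\mathcal T$.

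- Consider an adjacency at $v$ and a branch $e\ni v$, other than the branch through which the adjacency was reached. The adjacency lies on a face of length $\ell$ on $e$ with probability $\ell g_{e,\ell}$, and on no face with the remaining probability. These choices are independent.
- A face of length $\ell$ has $\ell$ adjacencies at each internal end of its branch.

The *density* of a bounded function of adjacencies of $\mathcal T$ is its expectation at a root adjacency at $v$, summed over the internal nodes $v$. For a function of faces, we weight a face of length $\ell$ on $e$ by $g_{e,\ell}$. If a function depends only on a bounded neighbourhood, its sum over $H_0$ is $n$ times its density, up to $o(n)$.

A function of incident pairs has the same density whether we sum it at adjacencies or at faces. This *mass transport* identity follows from the factor $\ell$ in the definition of $\mathcal T$.

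### 3.4 Proof of the Rank lemma

For a solution $q$ of (2), put $\Phi(q)=\tau-F(q)$. Since $|E|=k+m-1$,
$$\Phi(q)=\sum_v\prod_{e\ni v}(1-q_{v,e})-\sum_{e=uv}\Big[G_e(1)-G_e(p_{u,e}p_{v,e})-\sum_{w\in e}(1-p_{w,e})q_{w,e}\Big], \tag{3}$$
where the first sum and the innermost sum are over internal nodes.

The bracket has the following meaning. Declare each adjacency at $w$ *known* with probability $p_{w,e}$, independently. Then the bracket is the density of faces on $e$ with at least two unknown adjacencies.

Since $\operatorname{def}H\le\operatorname{null}A$ and $\max\Phi=\tau-\mu$, the next two propositions prove the lemma.

**Proposition 6.** For some solution $q$, we have $\operatorname{null}A\le\Phi(q)n+o(n)$.

*Proof.* For incident $a$ and $C$ in $\mathcal T$, consider the recursion from [2]:
$$X_{a\to C}=\Big(1+\sum_{C'\ni a,\ C'\ne C}Y_{C'\to a}\Big)^{-1},\qquad Y_{C\to a}=\Big(\sum_{b\in C,\ b\ne a}X_{b\to C}\Big)^{-1},$$
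with $1/0=\infty$ and $1/\infty=0$. Put $u_a=(1+\sum_{C\ni a}Y_{C\to a})^{-1}$. Starting from $X\equiv1$, the iterates $X^{(r)}$ decrease. They converge to a solution in which each value depends only on the subtree behind its arrow.

The nullity is the trace of the projection onto the kernel. So it is the sum, over $a$, of the squared distance from the unit vector at $a$ to the row space. We bound this distance by using only the rows in the first $r$ layers of faces around $a$.

If that neighbourhood is a tree, the resulting squared distance is the corresponding iterate of $u_a$. This follows by induction on the depth from the identity
$$\min_{(y_C)}\Big[\big(1-\sum_Cy_C\big)^2+\sum_C s_Cy_C^2\Big]=\Big(1+\sum_C1/s_C\Big)^{-1},$$
where $y_C$ is the coefficient of row $C$ and $s_C=\sum_{b\ne a}X_{b\to C}$. Letting $n\to\infty$ and then $r\to\infty$, we see that $\operatorname{null}A/n$ is asymptotically at most the density of $u$.

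Now $X_{a\to C}=0$ exactly when some other face sends $Y=\infty$ to $a$. Likewise, $Y_{C\to a}=\infty$ exactly when all other adjacencies of $C$ send $X=0$. Let $p_{v,e}$ be the probability of the first event, and $q_{v,e}$ the probability that $a$ has a face on $e$ for which the second holds. These probabilities solve (2).

Let $U$ be the set of adjacencies that receive only finite values, so that $u_a=0$ outside $U$. Let $N$ be the set of faces that receive at least two positive values. The densities of $U$ and $N$ are the two sums in (3).

Every face meeting $U$ belongs to $N$. Conversely, if $C\in N$ and $X_{a\to C}>0$, then $a\in U$. For $a\in U$, the recursion gives
$$1-u_a=\sum_{C\ni a}\frac{X_{a\to C}}{\sum_{b\in C}X_{b\to C}}.$$
At each face of $N$, these fractions add up to 1. By mass transport, the density of $u$ is the density of $U$ minus that of $N$. This is $\Phi(q)$. $\square$

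**Proposition 7.** For every solution $q$, we have $\operatorname{def}H\ge\Phi(q)n-o(n)$.

*Proof.* Start from $X_{a\to C}=p_{v,e}$, for $a$ at $v$ and $C$ on $e$, and this time iterate
$$Y_{C\to a}=\prod_{b\in C,\ b\ne a}X_{b\to C},\qquad X_{a\to C}=1-\prod_{C'\ni a,\ C'\ne C}(1-Y_{C'\to a}).$$
By (2), multilinearity, and independence of subtrees, the iterates are bounded martingales as $\mathcal T$ is revealed layer by layer. Their limits satisfy the same recursion and have the same means.

Put $f(a)=\prod_{C\ni a}(1-Y_{C\to a})$. Its density is the first sum in (3). For any $C\ni a$,
$$f(a)=(1-X_{a\to C})\Big(1-\prod_{b\in C,\ b\ne a}X_{b\to C}\Big).$$
This is at most the probability that $C$ has two or more unknown adjacencies when each $b\in C$ is known independently with probability $X_{b\to C}$. So the density of $C\mapsto\max_{a\in C}f(a)$ is at most the second sum in (3).

For any function $f$ with values in $[0,1]$ on the adjacencies of $H_0$, averaging over its level sets gives
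$$\operatorname{def}H_0\ge\sum_af(a)-\sum_C\max_{a\in C}f(a).$$
Apply this to the $r$-th iterate of our $f$. Let $n\to\infty$ and then $r\to\infty$. $\square$

### 3.5 Recovering the ancestors

*Proof of Theorem 2.* (a) We may fix any random choices made by the method. At most $e^{O(n)}n^{(\mu+\varepsilon)n}$ choices of leaves have $\mathrm{OPT}\le(\mu+\varepsilon)n$, and each produces one $\hat\beta$. By Proposition 1(a), at most $e^{O(n)}n^{(\tau-\mu-3\varepsilon)n}$ histories lie within distance $(\tau-\mu-3\varepsilon)n$ of it.

Each history of score at least $(\tau-\varepsilon)n$ has probability at most $e^{O(n)}n^{-(\tau-\varepsilon)n}$. The product of the three bounds is $e^{O(n)}n^{-\varepsilon n}=o(1)$. Both conditions on the scores hold whp by Theorem 1, and the claim follows.

(b) We strengthen Proposition 4. Delete each row of $A$ independently with a small probability $\theta$, obtaining $A_\theta$. The proof of the Rank lemma applies to $A_\theta$, with $(1-\theta)G_e$ in place of $G_e$ in (2) and (3). Let $q^\theta$ maximize the resulting function $\Phi_\theta$ over the solutions of the modified equations. Then $\operatorname{null}A_\theta=\Phi_\theta(q^\theta)n+o(n)$.

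Since $\Phi_\theta(q^\theta)\ge0$, every accumulation point of $q^\theta$ as $\theta\to0$ solves (2) and has $F\le\tau$. By assumption, $q^\theta\to1$.

Put $w=\max(1-q^\theta_{v,e})$. Internal degrees are at least 3, so $1-p_{v,e}\le w^2$. Since $G_e'(1)=1$ and $G_e''(1)<\infty$, the equations give $w\le\theta+O(w^2)$. Hence $w\le2\theta$ for small $\theta$. The brackets in (3) are nonnegative, so $\Phi_\theta(q^\theta)\le8m\theta^3$. Averaging over the deletions only, we conclude that whp
$$\nu:=\mathbb E[\operatorname{null}A_\theta\mid\alpha]\le9m\theta^3n.$$

Now fix $\alpha$ and any $\beta$, and take $W$ and the groups of faces from the proof of Proposition 4. Suppose that $i$ rows are deleted from a group of $s$ faces. That group then contributes at most $s-1-\max(i-1,0)$ to $\dim A_\theta W$.

In a fixed ordering of the group, the number of consecutive pairs of deleted rows is at most $\max(i-1,0)$. Its mean is $(s-1)\theta^2$. Averaging over the deletions therefore gives
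$$(1-\theta^2)R(\beta)\ge\operatorname{dist}(\alpha,\beta)-\nu .$$

Choose $\theta$ small, with $36m\theta<\varepsilon$. If $\operatorname{dist}(\alpha,\beta)>\varepsilon n$, then
$$R(\beta)-\operatorname{dist}(\alpha,\beta)\ge\theta^2\operatorname{dist}(\alpha,\beta)-2\nu\ge\theta^2\varepsilon n/2 .$$
By the Likelihood lemma, all such $\beta$ have $D(\beta)\ge D(\alpha)+\theta^2\varepsilon n/2-o(n)$. Since $D(\alpha)\ge\mathrm{OPT}$, we may take $\delta=\theta^2\varepsilon/4$. $\square$

The hypothesis of (b) does not require the leaves to be close to each other.

**Corollary 1.** If all $t_e<1/4$, then $q\equiv1$ is the only solution of (2), whatever the depth of $T$. So Theorem 2(b) applies.

*Proof.* We show that $p_{v,e}=1$ by induction on the number of nodes on $v$'s side of $e$. This holds for leaves. Otherwise, let $f,g$ be two other branches at $v$. By induction, $p=1$ at their far ends. So $q_{v,f}=G_f'(p_{v,f})\ge G_f'(q_{v,g})$, and by convexity
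$$1-q_{v,f}\le G_f''(1)(1-q_{v,g}).$$
The same holds with $f$ and $g$ exchanged. Both second derivatives are less than 1, so $q_{v,f}=q_{v,g}=1$ and $p_{v,e}=1$. Finally, $p\equiv1$ implies $q\equiv1$. $\square$

## 4 The median problem

Let $T$ be a star with $k$ branches of length $t$. We say that *medians recover the ancestor* if the conclusion of Theorem 2(b) holds. We say that *the ancestor is lost* if $\mu<\tau$. By Theorem 2(a), every method then misses it by a distance linear in $n$.

**Theorem 3.**

(a) Let $k=3$. Let $q^*\approx0.7778$ be the unique root in $(0,1)$ of
$$3(1+2q^2-q^3)\ln(1/q)=2(2-3q^2+q^3),$$
and put
$$t^*=\frac{\ln(1/q^*)}{2(1-2q^{*2}+q^{*3})}=0.4821\ldots$$
For $t<t^*$, medians recover the ancestor and $\mu=3t$. For $t>t^*$, the ancestor is lost and
$$\mu=2-3q^2+q^3+3tq^4(2-q)^2,$$
where $q$ is the smallest positive root of $q=\exp(-2t(1-2q^2+q^3))$.

(b) Let $k\ge4$. Then (2) has a unique solution for every $t$. Medians recover the ancestor for $t<1/2$, and it is lost for $t>1/2$.

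*Proof.* We omit the index of the centre. Every solution is symmetric: $q_e>q_f$ would imply $p_e\le p_f$, and hence $q_e=G'(p_e)\le G'(p_f)=q_f$. Put
$$S(q)=pq=q\big(1-(1-q)^{k-1}\big),\qquad \Lambda(q)=\frac{\ln(1/q)}{1-S(q)} .$$
By (1), a solution satisfies $q=\exp(-2t(1-S))$. So either $q=1$, which requires $t\le1/2$, or $\Lambda(q)=2t$.

For $t\le1/2$, every root of $\Lambda(q)=2t$ is a solution, because the first equation in (1) then has only one root in $[0,1]$.

For $t>1/2$, a fraction $(1-G'(1))^k>0$ of the ancestral adjacencies lie on no tree face. So $\operatorname{def}H=\Omega(n)$, and the ancestor is lost.

(a) Here $S=2q^2-q^3$, and (1) gives $F=2-3q^2+q^3+3tS^2$. The derivative $\Lambda'$ has the sign of
$$\psi=\ln(1/q)-\frac{1-S}{qS'},\qquad\text{and}\qquad \psi'=\frac{(1-S)(8q-9q^2)}{(qS')^2}.$$
So $\psi$ increases from $-\infty$ on $(0,8/9)$ and then decreases to $\psi(1)=0$. It has a single zero $q_0\approx0.8320$ in $(0,1)$. Thus $\Lambda$ decreases from $\infty$ on $(0,q_0)$ and increases to 1 on $(q_0,1)$. We put
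$$t_0=\Lambda(q_0)/2=0.4802\ldots$$

For $t>1/2$, the equation $\Lambda=2t$ has just one root. It must be the solution of (2), which gives the formula for $\mu$.

For $t\le1/2$ we have $\tau=3t$. At a root of $\Lambda(q)=2t$, the difference $\tau-F$ equals
$$\varphi(q)=\tfrac32(1+S)\ln(1/q)-(2-3q^2+q^3).$$
Differentiation gives $\varphi'=\frac32(1-S)^2\Lambda'$. Since $\varphi(0+)=\infty$ and $\varphi(1)=0$, the function $\varphi$ has a single zero $q^*$ in $(0,1)$, and $q^*<q_0$. It is positive before $q^*$ and negative after.

If $t<t^*$, all roots of $\Lambda=2t$ exceed $q^*$. So every solution other than 1 has $F>\tau$, and Theorem 2(b) applies. If $t^*<t\le1/2$, the smallest root is below $q^*$, and it is the only solution with $F<\tau$.

(b) Put $w=1-q$ and $j=k-2\ge2$. Then $\Lambda=a(w)/b(w)$, where
$$a(w)=\sum_{i\ge0}\frac{w^i}{i+1},\qquad b(w)=1+(1-w)w^j.$$
Comparing coefficients gives $a'\ge a/2$. Also $b\ge1$, and the maximum of $b'$ on $[0,1]$ is $\big(\frac{j-1}{j+1}\big)^{j-1}\le\frac13$. So $\Lambda$ increases strictly with $w$, from 1 to $\infty$.

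The only solution is therefore $q=1$ for $t\le1/2$, and the single root of $\Lambda=2t$ for $t>1/2$. Theorem 2(b) applies when $t<1/2$. $\square$

## 5 The large phylogeny problem

Every branch of a tree divides the leaves into two sets, called its *split*. For another tree $T'$ on the same leaves, let $\mathrm{OPT}(T')$ be the optimal score on $T'$ of the genomes that evolved on $T$.

**Theorem 4.** If some split of $T$ is not a split of $T'$, then there is $\delta>0$ such that whp $\mathrm{OPT}(T')\ge\mathrm{OPT}+\delta n$. In particular, a binary tree $T$ is whp the unique most parsimonious tree, for all branch lengths.

*Proof.* We show that a good assignment on $T'$ would describe the leaves more briefly than their likelihood allows.

Let $e$ be a branch of $T$ whose split is missing from $T'$. Call an extremity $x$ a *witness* if it has one partner $y$ in all leaves on one side of $e$, and a different partner $z$ in all other leaves. Two labels that form an isolated edge in the random graph of $e$, and are isolated on all other branches, give four witnesses. So whp there are at least $\gamma n$ witnesses, for some $\gamma>0$.

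Root $T'$ at the same leaf as $T$, and order its nodes so that parents come first. Let $\beta$ be an assignment on $T'$. A *repeat* is an adjacency of some $\beta_v$ that is absent from the parent of $v$ but present at an earlier node.

For a witness $x$, the node sets $\{v:\beta_v(x)=y\}$ and $\{v:\beta_v(x)=z\}$ cannot both be connected, since a branch between them would have the split of $e$. So one of them has two topmost nodes, and the later of the two carries a repeat containing $x$. Hence $\beta$ has at least $\gamma n/2$ repeats.

Encode $\beta$ node by node as in Proposition 1(a), but describe a repeat by naming the earlier node at its two extremities. Consider a cycle of length $\ell\ge2$ with $i$ repeats. Omit one of its adjacencies, choosing one that is not a repeat if possible. We then write down
$$\max(\ell-1-i,\,0)\le\ell-1-i/2$$
adjacencies. In total we write down at most $D(\beta)-\gamma n/4$.

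So at most $e^{O(n)}n^{(\mu-\gamma/8)n}$ choices of leaves have both $\gamma n$ witnesses and $\mathrm{OPT}(T')\le(\mu+\gamma/8)n$. Those among them with likelihood at most $n^{-(\mu-\gamma/16)n}$ have total probability $o(1)$. By Theorem 1, the observed leaves whp satisfy this likelihood bound and have $\mathrm{OPT}\le(\mu+\gamma/16)n$. We may therefore take $\delta=\gamma/16$.

Finally, there are finitely many trees without nodes of degree 2 on the given leaves. If $T$ is binary, each of the others misses a split of $T$. $\square$

## 6 A linear-time algorithm

Let $\Gamma$ be the union of the leaf genomes, in which each edge remembers its leaf. A *corner* is a pair $(x,e)$ of an extremity and a branch. A cycle on branch $e$ *consists of* the corners $(x,e)$ of its extremities $x$.

The algorithm has one parameter $r$. It starts with empty matchings $\beta_v$ at the internal nodes.

1. **Find adjacencies.** For each internal node $v$ and extremity $x$, look in $\Gamma$ for three internally disjoint paths from $x$ to a common extremity $y$. Each must have at most $r$ edges, and their first edges must belong to leaves in three different components of $T-v$. If they exist, add $xy$ to $\beta_v$, unless $x$ or $y$ is already matched there.

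2. **Group corners.** *Mark* $(x,e)$ if a cycle of $\Gamma$ with at most $r$ edges passes through $x$ along two edges whose leaves are separated by $e$. Link marked corners in two ways:
   - Link $(x,e)$ and $(y,e)$ if $xy\in\beta_v$ for an end $v$ of $e$, possibly a leaf.
   - Link $(x,e)$ and $(x,f)$ if they are the only marked corners of $x$ on branches at a node $v$, and $x$ is unmatched in $\beta_v$. In this case, call $(x,v)$ a *free slot*.

3. **Close cycles.** For each connected class of at most $r$ linked corners, try all ways of pairing its free slots into adjacencies, pairing only slots at the same node. Adopt a pairing if it makes the number of closed cycles consisting of corners of this class larger than the number of added adjacencies.

4. **Complete** the assignment by Proposition 3.

Different classes have different free slots, so their choices do not conflict. Since $\Gamma$ has degree $k$, the running time is $O(n)$ for fixed $T$ and $r$.

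**Theorem 5.** Let $q^\circ$ be the least solution of (2), and evaluate $P_3$ at $q^\circ$. For every $\varepsilon>0$ and all sufficiently large $r$, the output $\beta$ whp satisfies
$$D(\beta)\le(F(q^\circ)+\varepsilon)n,\qquad |\beta_v\cap\alpha_v|\ge(P_3(v)-\varepsilon)n\quad\text{for all internal }v.$$

So the algorithm is an approximation scheme on these inputs whenever $F(q^\circ)=\mu$. It recovers all but an $\varepsilon$ fraction of each ancestor whenever $q^\circ\equiv1$. By Corollary 1, both hold on every tree with all $t_e<1/4$.

**Corollary 2.** Consider the median of $k$ genomes with branch length $t$.

(a) For $k\ge4$, the algorithm is an approximation scheme for every $t$, and it recovers the ancestor for $t<1/2$.

(b) For $k=3$, it is an approximation scheme for $t\notin[t_0,t^*)$, and it recovers the ancestor for $t<t_0=0.4802\ldots$ For $t\in[t_0,t^*)$ and large $r$, its ratio is whp below $1.0003$.

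*Proof.* The proof of Theorem 3 identifies the least solution in each case. For $t\in[t_0,t^*)$ it gives $F(q^\circ)-\mu\le-\varphi(q_0)<0.00032$, while $\mu=3t>1.44$. $\square$

### 6.1 Short cycles come from faces

Define a multigraph $K$ whose vertices are the adjacencies of $\alpha$ at all nodes, including the leaves. Its edges are the corners: $(x,uv)$ joins the adjacencies containing $x$ at $u$ and at $v$. The corners of a face form a cycle of $K$. Call every other cycle of $K$ *stray*.

**Proposition 8.** For fixed $r'$, only $o(n)$ vertices of $K$ lie within distance $r'$ of a stray cycle with at most $r'$ edges.

*Proof.* The corners of one branch form a disjoint union of faces. So a stray cycle changes branch at some node $u$, and one of the two branches involved is a child branch $e$ of $u$.

Fix $e$. Split each vertex of $K$ at $u$ into two halves joined by a new edge, with one half keeping the corners on $e$. Under the DCJ walk, given the rest of the history, the history below $e$ is invariant under all permutations of extremities that preserve $\alpha_u$. So the new edges may be regarded as a uniformly random matching between two fixed graphs.

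By Proposition 2, the probability that there are $\varepsilon n$ disjoint short cycles through new edges is at most $e^{O(n)}n^{-\varepsilon n}$. By Proposition 1(b), the same bound holds under the reversal walk.

A maximal family of disjoint short stray cycles thus has size $o(n)$. Every short stray cycle meets this family, and $K$ has bounded degree. $\square$

Take $r'=10r|E|$. Call an extremity *clean* if none of its adjacencies is among the vertices counted in Proposition 8. All but $o(n)$ extremities are clean.

A *patch* is a nonempty set of faces, connected through shared adjacencies, such that every ancestral adjacency lies on zero or two of them. A face is *$j$-closed* if it belongs to a patch of total length at most $j$. Let $\deg_j(a)$ be the number of $j$-closed faces containing the ancestral adjacency $a$.

In the next two propositions, $j\le r$ and $j'=r|E|$.

**Proposition 9.** Let $x$ be clean. Every marked corner of $x$ lies on a $j'$-closed face. If step 1 finds three paths from $x$ to $y$ for a node $v$, then $xy\in\alpha_v$ and $\deg_{j'}(xy)\ge3$.

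*Proof.* Let $Z$ be a cycle of $\Gamma$ through $x$ with at most $2r$ edges. For each extremity $z$ on $Z$, take the path in $T$ between the leaves of the two edges of $Z$ at $z$. Select the corners of $z$ along that path.

The selected corners form a connected subgraph of $K$ with even degrees. It decomposes into cycles, and these are faces because $x$ is clean. An ancestral adjacency $zw$ at $v$ lies on as many of these faces as $z$ has selected corners at $v$, which is zero or two. So the faces form a patch of total length at most $j'$. This proves the first claim.

If the path for $x$ passes through $v$, a face of this patch contains the adjacency of $x$ at $v$. Then $\alpha_v(x)$ has a selected corner, so it lies on $Z$.

Now take the three paths from step 1. If $y\ne\alpha_v(x)$, two of them avoid $\alpha_v(x)$ and form a cycle, contradicting the last paragraph. Hence $y=\alpha_v(x)$. Applying the construction to each pair of paths shows that three faces at $xy$ are $j'$-closed. $\square$

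**Proposition 10.** Let $x$ be clean. Every corner of $x$ on a $j$-closed face is marked. If $a=xy\in\alpha_v$ has $\deg_j(a)\ge3$, then the three paths required in step 1 exist.

*Proof.* Let $\mathcal D$ be a connected set of faces of total length at most $3j$ that passes through $x$. For an extremity $z$, let $T_z$ consist of the branches $e$ such that $(z,e)$ lies on a face of $\mathcal D$.

Each nonempty $T_z$ is connected. Otherwise, corners of $z$ outside $\mathcal D$ would form a path in $K$ between two vertices of $\mathcal D$. Together with a path inside $\mathcal D$, this would give a short stray cycle.

Suppose that $\mathcal D$ is a patch of total length at most $j$. Internal nodes have degree 0 or 2 in $T_z$, so each nonempty $T_z$ is a path between two leaves. The leaf adjacencies on the faces of $\mathcal D$ therefore form a 2-regular subgraph of $\Gamma$ with at most $j$ edges. Its cycle through $x$ marks all corners of $x$ along $T_x$.

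For the second claim, take three $j$-closed faces $C_1,C_2,C_3$ containing $a$, and a patch for each. These patches span no cycle of $H$. Indeed, following arcs of the faces around such a cycle would give a closed trail in $K$ containing no whole face, and hence a short stray cycle.

Let $\mathcal D_i$ be the part of the $i$-th patch reached from $a$ through $C_i$. The three parts share no face, and no adjacency other than $a$.

Apply the first observation to $\mathcal D_i$. Here $T_x$ and $T_y$ are paths from $v$ to a leaf, and every other nonempty $T_z$ joins two leaves. So the leaf adjacencies of $\mathcal D_i$ contain a path from $x$ to $y$. Its first edge belongs to a leaf in the direction of the branch of $C_i$.

The three paths have no edge in common. Apply the observation to $\mathcal D_1\cup\mathcal D_2\cup\mathcal D_3$: each extremity other than $x$ and $y$ lies on at most two of its leaf adjacencies. So the paths are internally disjoint. $\square$

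### 6.2 Proof of Theorem 5

We first count closed faces in $\mathcal T$. Say, inductively, that a face $C$ *derives* $a\in C$ if every other ancestral adjacency of $C$ is derived by a face different from $C$. Iterating (2) from zero computes the probabilities of derivations of increasing depth. So an adjacency at $v$ is derived by its face on $e$ with probability $q^\circ_{v,e}$, independently for different $e$.

A face of $\mathcal T$ lies in a finite patch exactly when all its ancestral adjacencies are derived by other faces. Consequently, an adjacency derived by $i\ge2$ faces lies on exactly $i$ such faces, and any other adjacency lies on none.

Let $\eta_j$ denote quantities that tend to zero as $j\to\infty$ and do not depend on $r$. Evaluate $p$ and $P_i$ at $q^\circ$. By local convergence and monotone convergence in $j$, the following hold whp, each up to an error of $\eta_jn$.

- There are $n\sum_eG_e(p_{u,e}p_{v,e})$ faces that are $j$-closed.
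- For $i=2,3$, there are $nP_i(v)$ adjacencies at $v$ with $\deg_j\ge i$.
- No adjacency has $\deg_j=1$, and no corner lies on a face that is $j'$-closed but not $j$-closed.

Call an extremity $x$ *regular* if the following three conditions hold:

- its marked corners are exactly those on $j$-closed faces;
- none of its ancestral adjacencies has $\deg_j=1$;
- step 1 matches it at $v$ exactly when its true adjacency at $v$ has $\deg_j\ge3$, and then matches it correctly.

By Propositions 9 and 10, all but $\eta_jn$ extremities are regular. Here we use that step 1 adds only $o(n)$ wrong adjacencies, each of which blocks at most two correct ones. This proves the bound on $|\beta_v\cap\alpha_v|$. It also shows that step 1 adds at most $\#\{\deg_j\ge3\}+\eta_jn$ adjacencies.

Now join two $j$-closed faces whenever they share an adjacency with $\deg_j=2$. Call a component of this multigraph a *disk* if it is a tree. Counting vertices minus edges, there are at least
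$$\#\{j\text{-closed faces}\}-\#\{\deg_j=2\}$$
disks. All but $\eta_jn+O(n/r)$ of them have at most $r$ corners and only regular extremities.

Consider such a disk. At a leaf adjacency or an adjacency with $\deg_j\ge3$, step 2 links consecutive corners of the same face. At an adjacency with $\deg_j=2$, it instead links the two faces to each other at both extremities, which splices their cyclic sequences of corners together. The faces form a tree, so the corners of the disk form exactly one class.

The free slots of this class are the ends of the disk's adjacencies with $\deg_j=2$. The true pairing closes all faces of the disk, and there is one more face than there are such adjacencies. So step 3 adopts some pairing for this class, possibly the empty one.

Each class with an adopted pairing contributes at least 1 to the surplus. After step 3, the surplus is therefore at least
$$\#\{j\text{-closed faces}\}-\#\{\deg_j\ge2\}-\eta_jn-O(n/r).$$
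By the counts above and Proposition 3, $D(\beta)\le\big(F(q^\circ)+\eta_j+O(1/r)\big)n$. Choose $j$ large, and then any $r\ge j$. $\square$

## 7 The reversal distance

In the reversal versions of our problems, every ancestor must have one chromosome and the score uses $d_{\rm rev}$.

**Theorem 6.** Under the reversal walk, Theorems 1–5 and their corollaries also hold for the reversal versions of the problems. The algorithm first renames the extremities at random, and at the end joins the chromosomes of each ancestor.

*Proof.* We use the following consequence of the theorem of Hannenhalli and Pevzner [10]. For genomes $\pi,\rho$ with one chromosome each,
$$d_{\rm rev}(\pi,\rho)\le d(\pi,\rho)+h+1,$$
where $h$ is the number of *hurdles*. Each hurdle is a nonempty set of cycles of $\pi\cup\rho$ of length at least 2. With at most one exception, the hurdles lie in pairwise disjoint intervals of the chromosome of $\pi$.

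Rename the extremities uniformly at random. Let $\beta$ be an assignment computed from the leaf matchings without looking at $B$. This covers both an optimal DCJ assignment and the output of our algorithm. We show that $o(n)$ operations turn $\beta$ into a valid assignment of reversal score $D(\beta)+o(n)$.

After renaming, $B$ and the root genome are two uniform matchings conditioned on forming one cycle. That event has probability at least $1/(2n)$. Compare this with the experiment in which the history follows the DCJ walk with doubled lengths and $B$ is uniform and independent of it. By Proposition 1(b), probabilities in our setting are at most $e^{O(n)}$ times those in the experiment.

In the experiment, $B$ is independent of $\beta$, so Proposition 2 applies. Thus in our setting too, for each branch $uv$ and fixed $r$:

$(*)$ The multigraph $\beta_u\cup\beta_v\cup B$ has only $o(n)$ disjoint cycles that use $B$ and have at most $r$ edges.

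In particular, each $\beta_v$ has at most $o(n)+2n/r$ chromosomes. As $r$ is arbitrary, it has $o(n)$. Join them by $o(n)$ DCJs. This changes the score by $o(n)$ and preserves $(*)$.

A hurdle of $\beta_u\cup\beta_v$ contains an edge of $\beta_v$ between two different adjacencies of $\beta_u$. Together with the part of the hurdle's interval between its ends, this edge forms a cycle that uses $B$. Disjoint intervals give disjoint cycles. By $(*)$, we have $h\le1+o(n)+2n/r$ for every $r$, so $h=o(n)$. This proves the claim about $\beta$.

It follows that the optimal reversal score is $\mathrm{OPT}+o(n)$, and that the guarantees of the algorithm carry over. Since $d_{\rm rev}\ge d$, all lower bounds carry over too, and every nearly optimal reversal assignment is a nearly optimal DCJ assignment. $\square$

## 8 Conclusion

For genomes that evolve by random reversals or DCJs on a fixed tree, we have determined the parsimony score and shown that parsimony selects the true tree. The median recovers the ancestor up to the point where recovery becomes impossible for every method. Three questions remain open.

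1. Is there a polynomial-time method that recovers the ancestor of three genomes for $t_0<t<t^*$? In this interval every median is close to the ancestor, but our algorithm stops at a smaller solution of (2).
2. Our tree is fixed while $n$ grows, and the error in our lower bound is of order $n/\log n$. What happens when the number of species grows as well, and how visible are the thresholds at realistic genome sizes?
3. Beyond the threshold, we know the median score but not where the exact medians lie. Do they move towards the input genomes as $t$ grows, as Haghighi and Sankoff [9] conjectured for the breakpoint distance?

## References

[1] N. Berestycki, R. Durrett, A phase transition in the random transposition random walk, *Probab. Theory Related Fields* 136 (2006) 203–233.

[2] C. Bordenave, M. Lelarge, J. Salez, The rank of diluted random graphs, *Ann. Probab.* 39 (2011) 1097–1121.

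[3] C. Bordenave, M. Lelarge, J. Salez, Matchings on infinite graphs, *Probab. Theory Related Fields* 157 (2013) 183–208.

[4] G. Bourque, P. A. Pevzner, Genome-scale evolution: reconstructing gene orders in the ancestral species, *Genome Res.* 12 (2002) 26–36.

[5] A. Caprara, The reversal median problem, *INFORMS J. Comput.* 15 (2003) 93–113.

[6] P. H. da Silva, A. Jamshidpey, D. Sankoff, Partial geodesics on symmetric groups endowed with breakpoint distance, arXiv:1801.04673.

[7] P. Erdős, A. Rényi, On the evolution of random graphs, *Publ. Math. Inst. Hungar. Acad. Sci.* 5 (1960) 17–61.

[8] J. Felsenstein, Cases in which parsimony or compatibility methods will be positively misleading, *Syst. Zool.* 27 (1978) 401–410.

[9] M. Haghighi, D. Sankoff, Medians seek the corners, and other conjectures, *BMC Bioinformatics* 13 (Suppl. 19) (2012) S5.

[10] S. Hannenhalli, P. A. Pevzner, Transforming cabbage into turnip: polynomial algorithm for sorting signed permutations by reversals, *J. ACM* 46 (1999) 1–27.

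[11] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2, Cambridge University Press, 2024.

[12] A. Jamshidpey, D. Sankoff, Phase change for the accuracy of the median value in estimating divergence time, *BMC Bioinformatics* 14 (Suppl. 15) (2013) S7.

[13] J. Kováč, On the complexity of rearrangement problems under the breakpoint distance, arXiv:1112.2172.

[14] M. Luby, M. Mitzenmacher, A. Shokrollahi, D. Spielman, Efficient erasure correcting codes, *IEEE Trans. Inform. Theory* 47 (2001) 569–584.

[15] C. Méasson, A. Montanari, R. Urbanke, Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding, *IEEE Trans. Inform. Theory* 54 (2008) 5277–5307.

[16] M. Meghdari Miardan, A. Jamshidpey, D. Sankoff, Escape from parsimony of a double-cut-and-join genome evolution process, arXiv:2109.13424.

[17] E. Tannier, C. Zheng, D. Sankoff, Multichromosomal median and halving problems under different genomic distances, *BMC Bioinformatics* 10 (2009) 120.

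[18] L.-S. Wang, T. Warnow, B. M. E. Moret, R. K. Jansen, L. A. Raubeson, Distance-based genome rearrangement phylogeny, *J. Mol. Evol.* 63 (2006) 473–483.

[19] A. W. Xu, D. Sankoff, Decompositions of multiple breakpoint graphs and rapid exact solutions to the median problem, *Proc. WABI* (2008) 25–37.

[20] S. Yancopoulos, O. Attie, R. Friedberg, Efficient sorting of genomic permutations by translocation, inversion and block interchange, *Bioinformatics* 21 (2005) 3340–3346.
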